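\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mc}{\mathcal M}
\newcommand{\mct}{\widetilde{\mathcal M}}
\newcommand{\Lt}{\widetilde L}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\title{Sampling Eulerian orientations of triangular lattice graphs\\ in nearly quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Markov chain that samples Eulerian orientations of a solid subgraph of the triangular lattice by reversing one directed face at a time. Creed proved that it mixes in $O(f^6)$ steps, where $f$ is the number of faces. We prove the bound $O(f^2\log^8 f)$, with no assumption on the shape of the subgraph. We also show that $\Omega(f^2)$ steps are needed on large triangles, so the exponent is optimal. For the associated tower-moves chain we reduce the bound from $O(f^4)$ to $O(f^2\log^3 f)$. The proof couples the chain with a stationary process that has a small upward bias, and uses a convex potential to show that the chain sinks below that process at a definite speed.
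\end{abstract}

\section{Introduction}\label{sec:intro}

An orientation of a graph is \emph{Eulerian} if every vertex has equal in-degree and out-degree. On a plane graph such orientations can be sampled by a local rule: pick a face at random and, if its boundary is a directed cycle, reverse it. This is the \emph{face-reversal chain} $\mc$. We study it on \emph{solid subgraphs} of the triangular lattice, which consist of a lattice cycle and everything inside it. Eulerian orientations of this lattice are the states of the 20-vertex ice model \cite{Baxter}.

Mihail \& Winkler \cite{MW} reduced the sampling of Eulerian orientations of any graph to the sampling of bipartite perfect matchings (see \cite{CGVY} for recent progress on the latter). Their reduction gives no information about $\mc$. Rapid mixing of local chains was proved on the square lattice by Luby et al.\ \cite{LRS}, who introduced \emph{tower moves}, and by Goldberg et al.\ \cite{GMP}. Creed \cite{Creed} treated solid subgraphs of the triangular lattice. For a graph with $f$ bounded faces he bounded the mixing time of a tower-moves chain $\mct$ by $O(f^4\log\epsilon^{-1})$, and that of $\mc$ by $O(f^6\log\epsilon^{-1})$. We know of no later improvement. Results for other degree-constrained orientations appear in \cite{MRST,FH}.

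In this paper we show that, for every Eulerian solid subgraph,
\[
\tau_{\mct}(\epsilon)\in O(f^2\log^3 f\,\log\epsilon^{-1})
\qquad\text{and}\qquad
\tau_{\mc}(\epsilon)\in O(f^2\log^8 f\,\log\epsilon^{-1})
\]
(Theorems~\ref{thm:tower} and~\ref{thm:face}). Both bounds are optimal up to the powers of $\log f$ (Theorem~\ref{thm:lower}).

The closest results of this precision concern dimer models. Wilson \cite{Wilson} analysed tower moves for lozenge tilings. The optimal exponent for single flips was found by Caputo et al.\ \cite{CMT} and Laslier \& Toninelli \cite{LT,LT2} for boundary conditions without frozen regions, and by Aggarwal \& Toninelli \cite{AT} for the hexagon. These single-flip results trap the height function between deterministic barriers, which in \cite{AT} are limit shapes of volume-weighted tilings. They rely on sharp fluctuation estimates for sloped surfaces, which come from the exact solvability of dimers. We know of no such estimates for the 20-vertex model.

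We keep the two-phase plan of \cite{CMT,LT}: first bring the surface into a thin slab, then mix within the slab. Our barrier, however, is random. It is a stationary volume-weighted process driven by the same updates as the chain. An idea of Crandall \& Tartar \cite{CT} shows that the shared updates do not increase a convex function of the gap between the two surfaces, in expectation. We therefore never need to know how closely the barrier follows its mean. The only deep input is a crossing estimate of Duminil-Copin et al.\ \cite{DGPS}, which concerns surfaces of slope zero.

Notation and quoted results are collected in \S\ref{sec:bg}, and the chains are defined in \S\ref{sec:mc}. In \S\ref{sec:eq} we estimate the height and steepness of volume-weighted orientations. The coupling argument for $\mct$ is in \S\ref{sec:mixing}, and \S\ref{sec:comp} transfers it to $\mc$. The lower bounds are in \S\ref{sec:lower}.

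\section{Background}\label{sec:bg}

The mixing time $\tau(\epsilon)$ is the least number of steps after which the chain is within variation distance $\epsilon$ of its stationary distribution, from every starting state. We take $0<\epsilon\le 1/4$. Throughout, $G$ is an Eulerian solid subgraph, $\Lambda$ is its set of bounded faces, and $f=|\Lambda|$. We may assume that $f$ is large. The letters $c,C$ denote positive absolute constants that may change from line to line. Constants with subscripts are fixed.

\paragraph{Height functions.}
Let $\HH$ be the graph on the faces of the triangular lattice in which two faces are adjacent if they share an edge, and let $d$ be its distance. The six faces around a lattice vertex form a \emph{hexagon}. The faces between two consecutive parallel lattice lines form a \emph{row}. Each face lies in three rows. A path of three faces lies in exactly one hexagon and one row. Of its two extensions at a given end, one stays in that hexagon and the other stays in that row.

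The faces of an Eulerian plane graph can be properly 2-coloured. Hence all faces of $\Lambda$ with an edge on the boundary cycle lie in the same class of the bipartite graph $\HH$. Call this class \emph{odd} and the other \emph{even}. A \emph{height function} is a bounded map $h:\HH\to\mathbb Z$ that is even on even faces and differs by exactly $1$ between adjacent faces. Height functions are closed under pointwise maximum $\vee$, pointwise minimum $\wedge$, and addition of even integers. Let $o$ be the height function equal to $0$ on even faces and $1$ on odd faces.

Let $\alpha\le\beta$ be height functions that differ on finitely many faces, called the \emph{free} faces. The \emph{interval} $[\alpha,\beta]$ is the set of height functions between them. On an interval we define
\[
V(h)=\sum_{x\text{ free}}h(x),\qquad \pi_\lambda(h)\propto e^{\lambda V(h)} .
\]
Thus $\pi_0$ is the uniform distribution.

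Given a height function, direct each edge so that the higher face is on its left. This is the standard bijection between the height functions equal to $o$ outside $\Lambda$ and the set $EO(G)$ of Eulerian orientations (compare \cite{Felsner}). We identify the two sets, so that $EO(G)=[\alpha_G,\beta_G]$. Here $\beta_G(x)$ is the distance from $x$ to the nearest even face outside $\Lambda$, and $\alpha_G=-\beta_G$ on $\Lambda$. In particular $\max\beta_G=O(\sqrt f)$. Directed faces are the local extrema of $h$. Reversing all edges negates $h$ on $\Lambda$.

\paragraph{Monotone chains.}
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\pi_0)$ on an interval $[\alpha,\beta]$. A stochastic matrix is \emph{monotone} if it maps increasing functions to increasing functions. Write $P\preceq P'$ if $\langle g,PF\rangle\le\langle g,P'F\rangle$ for all increasing $g$ and $F$. For a symmetric generator $Q$ put
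\[
\mathcal E_Q(g,F)=-\langle g,QF\rangle=\tfrac12\sum_{h,h'}\pi_0(h)Q(h,h')\bigl(g(h')-g(h)\bigr)\bigl(F(h')-F(h)\bigr).
\]
If $g$ and $F$ are increasing, every term in which $h,h'$ are comparable is nonnegative. We use the censoring inequality of Peres \& Winkler \cite{PW} in the following form.

\begin{lem}[Fill \& Kahn \cite{FK}]\label{lem:FK}\leavevmode
\begin{enumerate}
\item[(a)] If $P_i\preceq P_i'$ are symmetric and monotone for $1\le i\le n$, then $P_1\cdots P_n(\beta,A)\le P_1'\cdots P_n'(\beta,A)$ for every increasing event $A$.
\item[(b)] Let $Q,Q'$ be symmetric generators with monotone semigroups. If $\mathcal E_Q(g,F)\ge\mathcal E_{Q'}(g,F)$ for all increasing $g,F$, then $e^{tQ}\preceq e^{tQ'}$ for all $t\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $g=\one_{\{\beta\}}$ and $F=\one_A$, and sum the inequalities $\langle P_{i-1}\cdots P_1g,(P_i-P_i')P'_{i+1}\cdots P_n'F\rangle\le0$. For (b), the function $s\mapsto\langle e^{sQ}g,e^{(t-s)Q'}F\rangle$ has nonpositive derivative.
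\end{proof}

We also need a union bound in continuous time. Suppose a chain has total jump rate at most $\rho\ge1$, and lies in a set $A$ with probability at most $\eta$ at each time in $[s,s'+1]$. On reaching $A$ it stays for time $1/\rho$ with probability at least $1/e$. Hence
\begin{equation}\label{eq:visit}
\Pr[\text{the chain visits $A$ during }[s,s']]\le e\rho\,(s'-s+1)\,\eta .
\end{equation}

\paragraph{The loop $O(2)$ model.}
Joining even faces at distance $2$ produces a triangular lattice $\TT$. We call its vertices \emph{sites} and write $B(z,r)$ for its balls. The interfaces of a spin configuration $\sigma\in\{\pm1\}^{\TT}$ are disjoint curves in the dual of $\TT$, and the closed ones are called \emph{loops}. Let $W\subset\TT$ be finite and let $\zeta$ be a spin configuration. The measure $\mu_W^\zeta$ gives each $\sigma$ that agrees with $\zeta$ outside $W$ a probability proportional to $2^{\,l-e/2}$. Here $l$ and $e$ count the loops and the interface edges that border a site of $W$. This is the spin representation of the loop $O(n)$ model at $n=2$, $x=1/\sqrt2$.

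\begin{thm}[Duminil-Copin, Glazman, Peled \& Spinka {\cite[Theorems 1, 4 and 5]{DGPS}}]\label{thm:rsw}
Increasing events are positively correlated under $\mu_W^\zeta$, and $\mu_W^\zeta$ is stochastically increasing in $\zeta$. There is $c>0$ such that, for all $z$ and all integers $r\ge1$,
\[
\mu^{-}_{B(z,2r)}\bigl[\text{a circuit of plus sites in $B(z,2r)$ surrounds }B(z,r)\bigr]\ge c .
\]
\end{thm}

By the first sentence of the theorem, the circuit bound holds for every boundary condition $\zeta$. It also survives conditioning any set of sites in the ball to be plus.

\section{The Markov chains}\label{sec:mc}

A path in $\HH$ is \emph{descending} for $h$ if $h$ drops at each step. Such a path is a geodesic. We use two facts repeatedly.
\begin{enumerate}
\item[(D)] Along a descending path of $h$, the difference $h'-h$ is nondecreasing for every height function $h'$.
\item[(H)] If a descending path of four faces lies in a hexagon, then the other route around the hexagon also descends. So the first face has at least two lower neighbours, and the last has at least two higher neighbours.
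\end{enumerate}

\begin{defn}
An \emph{up-tower} of length $\ell$ \emph{starting at} $x_1$ is a path $x_1,\dots,x_\ell$ in which $x_{i+1}$ is the only lower neighbour of $x_i$ for $i<\ell$, and $x_\ell$ has no lower neighbour. To \emph{raise} it is to add $2$ to $h$ on these faces. \emph{Down-towers} and \emph{lowering} are defined symmetrically. A pair $\{x,y\}$ is \emph{locked} if $y$ is the only lower neighbour of $x$ and $x$ is the only higher neighbour of $y$.
\end{defn}

By (D), raising the tower gives the least height function that is at least $h$ everywhere and exceeds $h$ at $x_1$. In that function $x_\ell,\dots,x_1$ is a down-tower.

Fix an interval $[\alpha,\beta]$ and numbers $1=p_1\ge p_2\ge\dots\ge0$. An \emph{update} consists of a face $x$, a sign, and a number $\omega\in(0,1]$.

\medskip\noindent\textbf{The effect of one update on $h$}
\begin{enumerate}
\item If the sign is $+$, $h(x)<\beta(x)$, and $x$ starts an up-tower of length $\ell$ with $\omega\le p_\ell$, raise that tower.
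\item If the sign is $-$, $h(x)>\alpha(x)$, and $x$ starts a down-tower of length $\ell$ with $\omega\le p_\ell$, lower that tower.
\item Otherwise leave $h$ unchanged.
\end{enumerate}
The conditions on $h(x)$ say exactly that the result stays in the interval.

Creed's chains apply a uniformly random update with $x\in\Lambda$ at each step, on the interval $EO(G)$. The chain $\mc$ has $p_\ell=0$ for $\ell\ge2$, and $\mct$ has $p_\ell=1/(3\ell)$ for $\ell\ge2$. No face starts towers of both kinds, so the random sign supplies his holding probability $1/2$.

We mostly work in continuous time. Each face receives updates of each sign at rate $1$, with $\omega$ uniform. On any interval, let $L$ and $\Lt$ be the generators corresponding to $\mc$ and $\mct$. Let $\Lt_k$ be obtained from $\Lt$ by setting $p_\ell=0$ for $\ell>k$. All three are symmetric. They are also irreducible: if $h\ne\beta$, then a lowest face among those with $h(x)<\beta(x)$ is a local minimum, by (D).

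\begin{lem}\label{lem:towers}
Let $h$ be a height function.
\begin{enumerate}
\item[(a)] Every tower lies in a row.
\item[(b)] A face $x$ with exactly one lower neighbour $y$ starts an up-tower if and only if $\{x,y\}$ is not locked.
\item[(c)] If $h\le h'$, $h(x)=h'(x)$, and $x$ starts an up-tower of $h$, then an initial part of that tower is an up-tower of $h'$.
\item[(d)] From every face $x$, some descending path contained in a row leads to a face $x^*$ that starts an up-tower. Possibly $x^*=x$.
\end{enumerate}
The symmetric statements hold for down-towers.
\end{lem}
\begin{proof}
(a) By (H), no four consecutive faces of a tower lie in a hexagon.

(b) If the pair is locked, then $y$ has two lower neighbours and there is no tower. Conversely, suppose there is no tower. Descend from $x_1=x$ for as long as the lower neighbour is unique. We stop at a face $x_{j+1}$ with two lower neighbours, so $\{x_j,x_{j+1}\}$ is locked. If $j\ge2$, one of those two neighbours extends $x_{j-1},x_j,x_{j+1}$ within a hexagon. Then (H) gives $x_{j-1}$ two lower neighbours, a contradiction. Hence $j=1$.

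(c) By (D), $h=h'$ along every descending path of $h'$ from $x$. So every such path is an initial part of the tower, and the longest one is an up-tower of $h'$.

(d) If no descending path of three faces starts at $x$, then $x$ or a lower neighbour of $x$ is a local minimum. Otherwise, continue such a path along its row for as long as it descends, and let $w,v,y$ be its last three faces. Both neighbours of $y$ in the row are higher than $y$. If $y$ has a lower neighbour $z$, then $w,v,y,z$ lie in a hexagon, so $\{y,z\}$ is not locked by (H). By (b) we can take $x^*=y$.
\end{proof}

\begin{lem}\label{lem:mono}
Let $h\in[\alpha,\beta]$ and $h'\in[\alpha',\beta']$, where $\alpha\le\alpha'$, $\beta\le\beta'$ and $h\le h'$. Applying the same update to both preserves $h\le h'$. This remains true if only towers contained in a given set of faces may be moved. Moreover, $\pi_\lambda$ on $[\alpha,\beta]$ is stochastically dominated by $\pi_\lambda$ on $[\alpha',\beta']$.
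\end{lem}
\begin{proof}
By symmetry it suffices to consider an update that raises a tower of $h$ starting at $x$. If $h'(x)=h(x)$, then it also raises $h'$ at $x$, by Lemma~\ref{lem:towers}(c) and the monotonicity of $p_\ell$. In every case the new $h'$ is at least $h$ and exceeds it at $x$. So it is at least the new $h$.

For the last claim, use single-face moves and let the $+$ updates arrive at rate $e^{2\lambda}$. The two chains stay ordered and converge to the two distributions.
\end{proof}

Hence our semigroups are monotone. For a chain started at $\beta$, the probability of an increasing event is therefore nonincreasing in time.

The next lemma is Creed's path coupling estimate \cite[\S4]{Creed}, restated for heights and extended to all intervals.

\begin{lem}\label{lem:drift}
If $h\le h'$ belong to the same interval, then $\Lt V(h')\le\Lt V(h)$.
\end{lem}
\begin{proof}
Let $a_x(h)=\ell p_\ell$ if $x$ starts an up-tower of length $\ell$, and let $a_x(h)=0$ otherwise. Thus $a_x$ is $1$ at a local minimum and $1/3$ at the start of a longer up-tower. Define $b_x(h)$ in the same way for down-towers. Then
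\[
\tfrac12\Lt V(h)=\sum_x\Bigl[(a_x-b_x)-a_x\one_{h(x)=\beta(x)}+b_x\one_{h(x)=\alpha(x)}\Bigr].
\]
By Lemma~\ref{lem:towers}(c), the terms $-a_x\one_{h(x)=\beta(x)}$ and $b_x\one_{h(x)=\alpha(x)}$ are nonincreasing functions of $h$. By Lemma~\ref{lem:towers}(b),
\[
3(a_x-b_x)=\sum_{y\sim x}J_{xy}(h),\qquad
J_{xy}(h)=\bigl(1+\one_{\{x,y\}\text{ locked}}\bigr)\bigl(h(y)-h(x)\bigr).
\]
We have $J_{xy}=-J_{yx}$, and $J_{xy}(h')=J_{xy}(h)$ for all but finitely many pairs. So the terms $a_x-b_x$ contribute zero in total to $\Lt V(h')-\Lt V(h)$.
\end{proof}

\section{Volume-weighted orientations}\label{sec:eq}

Our barriers will be drawn from $\pi_\lambda$ for small $\lambda>0$. In this section we show that they are not too high and, under a suitable ceiling, not too steep.

A \emph{region} is a finite set $U\subset\TT$ whose complement $U^c$ is connected. Let $\bar U$ consist of $U$ and the odd faces adjacent to it. Let $h_U$ be the restriction to $\bar U$ of a uniformly random height function equal to $o$ outside $\bar U$. We extend $h_U$ by zero. The even faces of $\Lambda$ form a region with $\bar U=\Lambda$.

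We recall the known correspondence with the loop model (see \cite{DGPS,GL}). The neighbours of an odd face form a triangle of $\TT$, and every edge of $\TT$ lies in exactly one such triangle. Given the even heights, the odd face has two possible values if its triangle is level. Otherwise it has one, and exactly two edges of the triangle join unequal heights. The level lines of the even heights are the loops of $\sigma=(-1)^{h_U/2}$. No loop surrounds a site of $U^c$, because $U^c$ is connected. So each loop can independently be a step up or a step down. It follows that $\sigma$ has law $\mu_U^+$, and that given $\sigma$ the steps across the loops are independent and uniform on $\{\pm2\}$.

The \emph{core} of a loop is the set of sites that lie inside it together with all their neighbours in $\TT$. A core is again a region, possibly empty. Let $U_1,U_2,\dots$ be the cores of the outermost loops. The sets $\bar U_i$ are disjoint. Conditionally on the outermost loops,
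\begin{equation}\label{eq:decomp}
h_U=g+\sum_i h_{U_i}\qquad\text{in distribution},
\end{equation}
where the terms are independent, $g$ is supported on $\bar U$, $|g|\le3$, and $g$ has the same law as $-g$. Indeed, $g$ records the steps across the outermost loops and the choices at the odd faces outside $\bigcup_i\bar U_i$.

\begin{lem}\label{lem:loss}
Let $|U|=n\ge1$ and $\delta=1-\max_i|U_i|/n$, with $\delta=1$ if there are no loops. Then for all $\theta\ge0$,
\[
\E e^{-\theta\delta}\le\exp\bigl(-c\min(\theta,\sqrt\theta)\bigr).
\]
\end{lem}
\begin{proof}
By Jensen's inequality it suffices to treat $\theta\ge1$. A set of $m$ sites meets at least $\sqrt m$ lattice lines in one of two given directions. So at least $\sqrt m$ of its sites have a neighbour outside it. No core contains a neighbour of $U^c$, and hence $\delta\ge n^{-1/2}$. Put $r=\lfloor\sqrt{n/\theta}/20\rfloor$. If $r=0$, then $\theta\delta\ge\sqrt\theta/20$ and we are done.

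Let $r\ge1$. Peeling $r$ boundary layers from $U$ shows that at least $\min(n/2,r\sqrt{n/2})=r\sqrt{n/2}$ sites of $U$ are within distance $r$ of $U^c$. These sites are covered by the balls $B(z,2r)$, where $z$ runs over a maximal $r$-separated subset of $U^c$. The centres can be split into a bounded number of classes, in each of which the balls $B(z,4r)$ are disjoint. We keep one class for which the numbers $m_z=|U\cap B(z,2r)|$ satisfy $\sum_z m_z\ge cr\sqrt n$.

Let $\chi_z$ indicate that a plus circuit in $B(z,4r)$ surrounds $B(z,2r)$. By Theorem~\ref{thm:rsw}, $\chi_z=1$ with probability at least $c$, conditionally on all spins outside $B(z,4r)$. Such a circuit surrounds $z\in U^c$. It therefore meets $U^c$ and belongs to the infinite plus cluster. The interior of any loop is then either enclosed by the circuit or disjoint from $B(z,2r)$. Since $|B(z,4r)|\le n/2$, a core with more than $n/2$ sites avoids $B(z,2r)$. Thus
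\[
\delta\ge\frac1{2n}\sum_z m_z\chi_z .
\]
As $\theta m_z/(2n)\le1$, successive conditioning gives
\[
\E e^{-\theta\delta}\le\exp\Bigl(-c\frac{\theta}{n}\sum_z m_z\Bigr)\le e^{-c\sqrt\theta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mgf}
There is $C_0$ such that, for every region $U$ with $n$ sites, every face $x$ and every real $\lambda$,
\[
\E\exp\Bigl(\lambda\sum_y h_U(y)\Bigr)\le e^{C_0\lambda^2n^2},\qquad
\E e^{\lambda h_U(x)}\le(1+n)^{C_0\lambda^2}.
\]
\end{lem}
\begin{proof}
We use induction on $n$, starting from the trivial case $n=0$. Put $H=|\lambda|n$. In \eqref{eq:decomp} we have $|\sum_y g(y)|\le12n$, $|U_i|<n$ and $\sum_i|U_i|^2\le(1-\delta)n^2$. So, for $C_0\ge2$, the first expectation is at most
\[
\cosh(12H)\,e^{C_0H^2}\,\E e^{-C_0H^2\delta}
\le\exp\Bigl(C_0H^2+\bigl(72-c\sqrt{C_0}\bigr)\min(H,H^2)\Bigr).
\]
The face $x$ lies in at most one $\bar U_i$, and $1+|U_i|\le(1+n)e^{-\delta/2}$. So the second expectation is at most
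\[
\cosh(3\lambda)\,(1+n)^{C_0\lambda^2}\,\E e^{-C_0\lambda^2\delta/2}
\le(1+n)^{C_0\lambda^2}\exp\Bigl(\bigl(5-c\sqrt{C_0/2}\bigr)\min(|\lambda|,\lambda^2)\Bigr).
\]
Here $c$ is the constant of Lemma~\ref{lem:loss}, so both inductions close when $C_0$ is large enough.
\end{proof}

\begin{cor}\label{cor:height}
There are $C_1\ge1$ and $c_1>0$ such that the following hold on $EO(G)$.
\begin{enumerate}
\item[(a)] For $\lambda\ge0$ and $R_\lambda=C_1(\lambda f\sqrt{\log f}+\log f)$, we have $\pi_\lambda(\max|h|>R_\lambda)\le f^{-50}$.
\item[(b)] For $\lambda=c_1/f$, we have $\|\pi_\lambda-\pi_0\|_{TV}\le1/10$.
\end{enumerate}
\end{cor}
\begin{proof}
By symmetry, $\E_{\pi_0}e^{\lambda V}\ge1$. So the density $\pi_\lambda/\pi_0$ has second moment at most $e^{4C_0\lambda^2f^2}$ under $\pi_0$, which gives (b). The Cauchy--Schwarz inequality and the second bound of Lemma~\ref{lem:mgf} give
\[
\pi_\lambda(|h(x)|\ge R)\le2\exp\bigl(2C_0\lambda^2f^2-cR^2/\log f\bigr).
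\]
Summing over $x\in\Lambda$ gives (a).
\end{proof}

For the rest of the paper, let $M_0$ be the least even integer that is at least $100C_1\log f$. Let $k$ be the least multiple of $16$ that is at least $\max(3M_0,10^4\log f)$. Both are $\Theta(\log f)$. We call $h$ \emph{gentle} if
\[
|h(x)-h(y)|\le 3k/4\qquad\text{whenever }d(x,y)=k .
\]
We cannot expect $\pi_\lambda$ on $EO(G)$ to be gentle near an irregular boundary. We therefore place the barrier under a ceiling of half the maximal slope.

\begin{lem}\label{lem:barrier}
Let $M_0\le M\le\max\beta_G$ and $\lambda=M/(100C_1f\sqrt{\log f})$. Put $\psi=\frac12\min(\beta_G,M)$, and let $\xi(x)$ be the least integer that is at least $\psi(x)$ and has the parity of $x$. Then $\xi$ is a height function with $o\le\xi\le\beta_G$. If $Y$ has law $\pi_\lambda$ on $[o,\xi]$, then
\[
\Pr[\max Y>M/8]\le f^{-40}\qquad\text{and}\qquad\Pr[Y\text{ is not gentle}]\le f^{-40}.
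\]
\end{lem}
\begin{proof}
The function $\psi$ is $\frac12$-Lipschitz and $\psi\le\xi<\psi+2$. So values of $\xi$ at adjacent faces differ by an odd number smaller than $5/2$ in absolute value, that is, by $1$. The inequalities $o\le\xi\le\beta_G$ follow from $0\le\psi\le\beta_G$.

\emph{Height.} Let $R$ be the least even integer that is at least $R_\lambda+1$. Since $R_\lambda\le M/50$, we have $2R\le M/8$. Draw $h$ from $\pi_\lambda$ on $EO(G)$ and condition on $h+R\ge o$. Then $h+R$ has law $\pi_\lambda$ on $[(\alpha_G+R)\vee o,\ \beta_G+R]$, which dominates the law of $Y$ by Lemma~\ref{lem:mono}. Corollary~\ref{cor:height}(a) now gives $\Pr[\max Y>2R]\le2f^{-50}$.

\emph{Steepness.} Let $d(x,y)=k$. Since $k$ is even, $y=x+v$ for a lattice translation $v$. By the symmetries of $\HH$, $d(z,z+v)=k$ for every face $z$. Since $k/2$ is even, it follows that $\xi(\cdot+v)\le\xi+k/2$. Lemma~\ref{lem:mono} shows that $Y(\cdot+v)$ is stochastically dominated by $Y+k/2$. In particular,
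\begin{equation}\label{eq:translate}
\Pr[Y(y)>a+k/2]\le\Pr[Y(x)>a]\qquad\text{for all }a.
\end{equation}

We next use a martingale argument of Cohn et al.\ \cite{CEP}. Conditioning on the heights of some faces gives $\pi_\lambda$ on a smaller interval. Increasing one prescribed height by $2$ raises both ends of that interval by between $0$ and $2$ at every face. By Lemma~\ref{lem:mono}, it raises the conditional mean of $Y(y)$ by between $0$ and $2$. Hence $\mu(a)=\E[Y(y)\mid Y(x)=a]$ is nondecreasing. Reveal the heights along a geodesic from $x$ to $y$ and apply the Azuma--Hoeffding inequality. Given $Y(x)=a$, each of the events $Y(y)>\mu(a)+k/8$ and $Y(y)<\mu(a)-k/8$ has probability at most $\eta=e^{-k/128}\le f^{-78}$.

Suppose that $\mu(a)>a+5k/8$. Since $\mu$ is nondecreasing,
\[
\Pr[Y(y)>a+k/2]\ge\Pr[Y(x)\ge a]-\eta .
\]
With \eqref{eq:translate} this gives $\Pr[Y(x)=a]\le\eta$. For every other $a$, the event $Y(y)-Y(x)>3k/4$ has conditional probability at most $\eta$. As $Y(x)$ takes at most $f$ values, this event has probability at most $(f+1)\eta$. We sum over the $O(fk)$ ordered pairs $(x,y)$ at distance $k$ that meet $\Lambda$. No other pair can violate gentleness.
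\end{proof}

\section{Rapid mixing of $\mct$ on solid subgraphs}\label{sec:mixing}

The aim of this section is the following bound. Its proof rests on two lemmas, which we will use again for $\mc$.

\begin{thm}\label{thm:tower}
For every Eulerian solid subgraph of the triangular lattice with $f$ bounded faces,
\[
\tau_{\mct}(\epsilon)\in O(f^2\log^3f\,\log\epsilon^{-1}).
\]
\end{thm}

Call a triple $([\alpha,\beta],M,\lambda)$ \emph{admissible} if the interval has at most $f$ free faces and
\[
\beta-\alpha\le M\le f,\qquad f^{-2}\le\lambda\le1/k,\qquad \pi_\lambda(h\text{ is not gentle})\le f^{-40}.
\]

\begin{lem}\label{lem:descent}
There is $C_2\ge1$ such that, for every admissible triple and every increasing event $A$,
\[
e^{t\Lt_k}(\beta,A)\le\pi_\lambda(A)+f^{-20},\qquad\text{where } t=C_2\,k(M+k)/\lambda .
\]
\end{lem}
\begin{proof}
Start $Z$ at $\beta$ and start $Y$ from $\pi_\lambda$. Apply the same updates of $\Lt_k$ to both. In addition, raise each up-tower of $Y$ of length $\ell\le k$ at rate $p_\ell(e^{2\lambda\ell}-1)$, provided the result stays in the interval. Each of these extra rates is at least $2\lambda/3$. In total, $Y$ raises a tower at rate $p_\ell e^{2\lambda\ell}$ and lowers it at rate $p_\ell$. So $Y$ is stationary, and its total jump rate is $O(f)$. Since $t\le f^4$, \eqref{eq:visit} shows that $Y$ is gentle throughout $[0,t]$, except with probability $f^{-30}$.

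Suppose that at some time $Z\le Y+m+k/8$, where $m\ge0$ is even. A downward shift of $Z$ by an even integer follows the same updates on a lower interval, and the extra moves only raise $Y$. So this inequality persists, by Lemma~\ref{lem:mono}. We show that it soon improves to $Z\le Y+m$. Define
\[
u=\tfrac12(Z-Y-m),\qquad \phi(s)=\sum_{j\ge0}2^j(s-j)_+,\qquad \Phi=\sum_x\phi(u(x)).
\]
For integers $s\ge1$ we have $\phi(s)=2^{s+1}-s-2$, and so $\phi(s)-\phi(s-1)\ge\phi(s)/2$. The integer $\Phi$ is at most $f2^k$, and it vanishes exactly when $Z\le Y+m$. We bound its drift at a time when $Y$ is gentle.

\emph{Shared updates.} Here we use the Crandall--Tartar argument \cite{CT}. Put $Z^j=(Z-m-2j)\vee Y$. Then $Z^j\in[\alpha,\beta]$ and
\[
2\Phi=\sum_{j\ge0}2^j\bigl(V(Z^j)-V(Y)\bigr).
\]
Since $Y\le Z^j\le Y+k/8$, neither $Y$ nor $Z^j$ changes by more than $7k/8$ over distance $k$. So their descending paths have at most $k$ faces, and $\Lt_k$ agrees with $\Lt$ at these states. Apply a given update to $Z^j$ within $[\alpha,\beta]$. By Lemma~\ref{lem:mono}, the result is at least the new $Y$ and at least the new $Z-m-2j$. Hence it is at least their maximum. The shared updates therefore contribute at most $\Lt V(Z^j)-\Lt V(Y)$ to the drift of $V(Z^j)-V(Y)$. This is nonpositive by Lemma~\ref{lem:drift}.

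\emph{Extra moves.} These never increase $\Phi$. Let $u(x)\ge1$, and let $y=x^*$ be the face given by Lemma~\ref{lem:towers}(d) for $Y$. By (D), $u(y)\ge u(x)$. In particular $Y(y)<Z(y)\le\beta(y)$. So the tower starting at $y$ is raised by an extra move at rate at least $2\lambda/3$, and this reduces $\Phi$ by at least $\phi(u(y))/2$. The faces $x$ and $x^*$ lie in a common row at distance less than $k$, so each $y$ arises from at most $6k$ faces $x$.

Altogether the drift of $\Phi$ is at most $-\lambda\Phi/(18k)$. Thus $e^{\lambda s/(18k)}\Phi$, where $s$ is the time elapsed, is a supermartingale until $Y$ ceases to be gentle. The probability that $Y$ stays gentle for time $s$ and that $\Phi\ne0$ at the end is at most $f2^ke^{-\lambda s/(18k)}$. This is at most $f^{-30}$ for $s=Ck^2/\lambda$.

Initially $Z\le Y+M$. We apply the argument $\lceil8M/k\rceil$ times, decreasing $m$ by $k/8$ each time and ending with $m=0$. If $C_2$ is large enough, then $Z\le Y$ at time $t$, except with probability $f^{-20}$. Since $Y$ has law $\pi_\lambda$, the lemma follows.
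\end{proof}

\begin{lem}\label{lem:mix}
Let $Q$ be $L$ or $\Lt$, and let $1\le\kappa\le\log^5f$. Suppose that for every admissible triple and every increasing event $A$,
\begin{equation}\label{eq:hyp}
e^{\kappa tQ}(\beta,A)\le\pi_\lambda(A)+2f^{-20},\qquad\text{where }t=C_2\,k(M+k)/\lambda .
\end{equation}
Then the corresponding discrete chain on $EO(G)$ has mixing time $O(\kappa f^2\log^3f\,\log\epsilon^{-1})$.
\end{lem}
\begin{proof}
All chains in this proof use the same updates. Let $X$ be the chain on $EO(G)$ started at $\beta_G$.

\emph{Reaching a thin slab.} Let $M_0\le M\le\max\beta_G$, and take $\lambda,\psi,\xi$ from Lemma~\ref{lem:barrier}. Since $M=O(\sqrt f)$, the triple $([o,\xi],M,\lambda)$ is admissible. Its time is $t=O(f\log^{3/2}f)$. Fix a time $s$, and start a chain $Z$ on $[o,\xi]$ from $\xi$ at time $s$. By \eqref{eq:hyp}, Lemma~\ref{lem:barrier} and monotonicity in time, $\Pr[\max Z>M/8]\le3f^{-20}$ at every time after $s+\kappa t$. By \eqref{eq:visit}, $\max Z\le M/8$ throughout $[s+\kappa t,f^2]$, except with probability $f^{-10}$.

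Let $m$ be the least even integer that is at least $M/2$. Consider the event that $\max X\le M$ throughout $[s,f^2]$. On this event $X\le2\psi\le\xi+m$ during that period. So $X$ coincides there with a chain on the interval $[\alpha_G,\ \beta_G\wedge(\xi+m)]$, and Lemma~\ref{lem:mono} gives $X\le Z+m$. After discarding an event of probability at most $f^{-10}$, we get
\[
\max X\le M/8+M/2+2\le 3M/4\qquad\text{throughout }[s+\kappa t,f^2].
\]
We begin with $s=0$ and $M=\max\beta_G$, and repeat while $M>M_0$. There are $O(\log f)$ rounds and their failure probabilities add. The same argument applies to the chain started at $\alpha_G$, with signs reversed. So there is $t_1=O(\kappa f\log^{5/2}f)$ such that, with probability $1-o(1)$, the chains from all starting states lie in
\[
\Omega_0=\{h\in EO(G):\max|h|\le M_0\}
\]
throughout $[t_1,f^2]$.

\emph{Coalescing in the slab.} The set $\Omega_0$ is an interval $[\alpha_0,\beta_0]$. All its elements are gentle, because $k\ge3M_0$. So $(\Omega_0,2M_0,c_1/f)$ is admissible, and its time is $t=O(f\log^2f)$. By Corollary~\ref{cor:height}, the distributions $\pi_{c_1/f}$ and $\pi_0$ on $\Omega_0$ are within variation distance $1/9$. Let $P=e^{\kappa tQ}$ on $\Omega_0$. By \eqref{eq:hyp} and sign symmetry, every increasing $A$ satisfies
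\[
P(\beta_0,A)\le\pi_0(A)+\tfrac14,\qquad P(\alpha_0,A)\ge\pi_0(A)-\tfrac14 .
\]
Integrating over level sets gives $PF(\beta_0)-PF(\alpha_0)\le\frac12(F(\beta_0)-F(\alpha_0))$ for every increasing $F$. Since $PF$ is again increasing,
\[
P^nV(\beta_0)-P^nV(\alpha_0)\le2^{-n}\cdot2M_0f .
\]
The left side bounds the probability that the two extreme chains on $\Omega_0$ differ at time $n\kappa t$. Taking $n=O(\log f)$ makes this probability $o(1)$.

A chain on $EO(G)$ coincides with a chain on $\Omega_0$ for as long as it remains in $\Omega_0$. Hence, with probability $1-o(1)$, all chains on $EO(G)$ have coalesced by time
\[
T=t_1+n\kappa t=O(\kappa f\log^3f),
\]
which is less than $f^2$. Updates at faces of $\Lambda$ arrive at total rate $2f$, and they are exactly the steps of the discrete chain. So $\lceil4fT\rceil$ steps make all starting states coalesce with probability at least $1/2$. Repeating this $\lceil\log_2\epsilon^{-1}\rceil$ times and applying the coupling inequality completes the proof.
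\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The generator $\Lt$ is obtained from $\Lt_k$ by adding moves between comparable states. So $e^{t\Lt}\preceq e^{t\Lt_k}$ by Lemma~\ref{lem:FK}(b). Lemma~\ref{lem:descent} gives \eqref{eq:hyp} with $Q=\Lt$ and $\kappa=1$, and Lemma~\ref{lem:mix} applies.
\end{proof}

\section{Comparison of $\mc$ and $\mct$}\label{sec:comp}

A comparison through the spectral gap, as in \cite{Creed}, loses a factor $\log|EO(G)|$, which can be of order $f$. We instead use censoring to let single-face moves imitate block updates, following \cite{PW,MS}. This is cheap because Lemma~\ref{lem:descent} uses only towers of length at most $k$.

Fix an interval with at most $f$ free faces. A \emph{segment} is a finite set $S$ of consecutive faces in a row. Let $L_S$ be the part of $L$ that moves faces of $S$. Let $E_S=\lim_{\theta\to\infty}e^{\theta L_S}$. This symmetric monotone matrix resamples the heights on $S$ uniformly, given the other heights. We first bound its cost by Wilson's method \cite{Wilson}.

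\begin{lem}\label{lem:segment}
There is $\theta=O(k^2\log f)$ such that $\|e^{\theta L_S}(h,\cdot)-E_S(h,\cdot)\|_{TV}\le f^{-30}$ for every $h$ and every segment with $|S|\le4k$.
\end{lem}
\begin{proof}
Number the faces of $S$ as $1,\dots,n$ along the row, and fix all other heights. The possible states are the paths $h(0),\dots,h(n+1)$ with steps $\pm1$ that lie between a least path $a$ and a greatest path $b$. The drift of $h(i)$ is $h(i-1)+h(i+1)-2h(i)$ plus a correction. The correction is $-2$ if $i$ is a local minimum of the path with $h(i)=b(i)$, it is $+2$ if $i$ is a local maximum with $h(i)=a(i)$, and it is $0$ otherwise. It is a nonincreasing function of $h$.

Let $h\le h'$ be the coupled chains started at $a$ and $b$, and put $\Psi=\sum_i(h'(i)-h(i))\sin\frac{\pi i}{n+1}$. Summation by parts gives
\[
\frac{d}{dt}\E\Psi\le-2\Bigl(1-\cos\frac{\pi}{n+1}\Bigr)\E\Psi .
\]
We have $\Psi\le2n^2$, and $\Psi\ge1/n$ unless $h=h'$. So the chains differ at time $\theta$ with probability at most $2n^3e^{-c\theta/n^2}$.
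\end{proof}

\begin{lem}\label{lem:compare}
Let $\kappa=\log^5f$ and $k^2\le t\le f^4$. Then for every increasing event $A$,
\[
e^{\kappa tL}(\beta,A)\le e^{t\Lt_k}(\beta,A)+f^{-20}.
\]
\end{lem}
\begin{proof}
Number the faces of each row by $\mathbb Z$. Consider the segments $\{iq+1,\dots,iq+2q\}$, where $i\in\mathbb Z$ and $q$ is a power of two with $1\le q<2k$. Let $\mathcal S$ be the family of those that contain a free face. Each face lies in $O(\log k)$ of them, so $|\mathcal S|=O(f\log k)$. Put
\[
Q=8\sum_{S\in\mathcal S}(E_S-I).
\]

\emph{From towers to blocks.} Let $K_S$ choose a face of $S$ and a sign uniformly. It then moves the corresponding tower, provided that the tower exists, lies in $S$, and can be moved within the interval. This matrix is symmetric. It is monotone by Lemma~\ref{lem:mono}, applied with all $p_\ell=1$. Given the heights outside $S$, the measure $\pi_0$ is uniform on a distributive lattice. So for increasing $g$ and $F$ the FKG inequality gives
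\[
\langle g,K_SF\rangle\ge\langle E_Sg,E_SK_SF\rangle=\langle g,E_SF\rangle .
\]
By Lemma~\ref{lem:towers}(a), a movable tower of length $\ell\le k$ lies in some $S\in\mathcal S$ with $|S|<4\ell$. The matrix $K_S$ moves it with probability $1/(2|S|)\ge p_\ell/8$. Hence
\[
\mathcal E_{\Lt_k}(g,F)\le8\sum_{S\in\mathcal S}\langle g,(I-K_S)F\rangle\le\mathcal E_Q(g,F).
\]
Lemma~\ref{lem:FK} now gives $e^{tQ}(\beta,A)\le e^{t\Lt_k}(\beta,A)$.

\emph{From blocks to faces.} Under $Q$, each segment is resampled at the rings of a Poisson clock of rate $8$. Say that two segments \emph{conflict} if their distance is at most $1$. Each segment conflicts with at most $\Delta=O(k\log k)$ segments, including itself. If $S$ and $S'$ do not conflict, then $L_S$ commutes with $L_{S'}$ and $E_S$ commutes with $E_{S'}$.

Consider sequences of rings in $[0,t]$, increasing in time, in which consecutive rings have conflicting segments. The \emph{level} of a ring is the length of the longest such sequence ending at it. Rings of equal level do not conflict. Performing the resamplings in order of level gives the same matrix as performing them in order of time, since the order of conflicting rings is kept. Put $N=\lceil16e\Delta t\rceil$. The expected number of sequences of length $N$ is at most
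\[
|\mathcal S|\,\frac{(8\Delta t)^N}{N!}\le|\mathcal S|\,2^{-N}\le f^{-30}.
\]

Condition on a set of rings with at most $N$ levels. Let $P_i'$ be the product of $e^{\theta L_S}$ over the rings of level $i$, with $\theta$ as in Lemma~\ref{lem:segment}. An empty product is $I$. The segments of one level are disjoint and their generators commute, so $e^{\theta L}\preceq P_i'$ by Lemma~\ref{lem:FK}(b). Therefore
\[
e^{N\theta L}(\beta,A)\le P_1'\cdots P_N'(\beta,A).
\]
Replacing a factor $e^{\theta L_S}$ by $E_S$ changes the right side by at most $f^{-30}$. The expected number of rings is $8t|\mathcal S|\le f^6$. Averaging over the rings gives
\[
e^{N\theta L}(\beta,A)\le e^{tQ}(\beta,A)+f^{-20}.
\]
Finally, $N\theta=O(t\log^4f\,\log\log f)$, which is at most $\kappa t$, and $e^{sL}(\beta,A)$ is nonincreasing in $s$.
\end{proof}

Our main result now follows.

\begin{thm}\label{thm:face}
For every Eulerian solid subgraph of the triangular lattice with $f$ bounded faces, the face-reversal chain satisfies
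\[
\tau_{\mc}(\epsilon)\in O(f^2\log^8f\,\log\epsilon^{-1}).
\]
\end{thm}
\begin{proof}
For an admissible triple, the time $t$ of Lemma~\ref{lem:descent} lies between $k^2$ and $f^4$. So Lemmas~\ref{lem:descent} and~\ref{lem:compare} give \eqref{eq:hyp} with $Q=L$ and $\kappa=\log^5f$. Apply Lemma~\ref{lem:mix}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

A lattice triangle of side $N$ is a solid subgraph with $f=N^2$. Its vertex degrees are $2$, $4$ and $6$, so it is Eulerian. These graphs show that the exponent $2$ cannot be lowered for either chain.

\begin{thm}\label{thm:lower}
On lattice triangles,
\[
\tau_{\mc}(\epsilon)\in\Omega(f^2\log\epsilon^{-1})\qquad\text{and}\qquad
\tau_{\mct}(\epsilon)\in\Omega\Bigl(\frac{f^2}{\log f}\,\log\epsilon^{-1}\Bigr).
\]
\end{thm}
\begin{proof}
The even faces of $\Lambda$ contain a ball $B(z,2r)$ with $r\ge cN$. By Theorem~\ref{thm:rsw} with the spins reversed, a minus circuit surrounds $B(z,r)$ with probability at least $c$. In that case some loop surrounds $B(z,r)$. Given the loops, the step across this loop is a fair sign, independent of all the remaining choices. Changing it alters $V$ by at least $4|B(z,r)|\ge cf$. Hence $\operatorname{Var}_{\pi_0}V\ge cf^2$.

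One step of $\mc$ changes $V$ by at most $2$. Using $V$ as a test function shows that the spectral gap of $\mc$ is $O(f^{-2})$.

In one step of $\mct$, a selected tower of length $\ell$ contributes $4\ell^2p_\ell\le4\ell$ to the expected squared change in $V$. We have $\ell\le2\max|h|+1$, and this has mean $O(\log f)$ under $\pi_0$ by Corollary~\ref{cor:height}(a). So the spectral gap of $\mct$ is $O(f^{-2}\log f)$.

A reversible chain with spectral gap $\gamma$ satisfies $\tau(\epsilon)\ge(\gamma^{-1}-1)\log\frac1{2\epsilon}$ \cite[Theorem~12.5]{LP}. This gives both bounds.
\end{proof}

\section{Conclusions}

The worst-case mixing time of the face-reversal chain, over solid subgraphs with $f$ faces, lies between $cf^2$ and $Cf^2\log^8f$. The proof of Lemma~\ref{lem:mix} bounds the coalescence time of the monotone coupling itself. Coupling from the past \cite{PrW} therefore produces an exactly uniform Eulerian orientation after an expected $O(f^2\log^8f)$ single-face updates.

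We have not determined the correct power of the logarithm. The curvature heuristic described in \cite{LT,AT} predicts $\Theta(f^2\log f)$ on large triangles, and we prove neither half of that prediction. Five of our eight logarithms come from \S\ref{sec:comp}, where we pay for towers of length $k$ everywhere, although we expect long towers to be rare. A sharp bound seems to need a comparison that takes this rarity into account away from equilibrium.

\begin{thebibliography}{99}\small

\bibitem{AT} A.~Aggarwal, F.~Toninelli, Mixing times for Glauber dynamics of lozenge tilings of the hexagon, arXiv:2605.26664 (2026).

\bibitem{Baxter} R.~J.~Baxter, F model on a triangular lattice, J. Math. Phys. 10 (1969).

\bibitem{CMT} P.~Caputo, F.~Martinelli, F.~L.~Toninelli, Mixing times of monotone surfaces and SOS interfaces: a mean curvature approach, Comm. Math. Phys. 311 (2012).

\bibitem{CGVY} X.~Chen, H.~Guo, E.~Vigoda, X.~Yang, An $\widetilde O(n^3)$-time FPRAS for the permanent, arXiv:2609.20717 (2026).

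\bibitem{CEP} H.~Cohn, N.~Elkies, J.~Propp, Local statistics for random domino tilings of the Aztec diamond, Duke Math. J. 85 (1996).

\bibitem{CT} M.~G.~Crandall, L.~Tartar, Some relations between nonexpansive and order preserving mappings, Proc. Amer. Math. Soc. 78 (1980).

\bibitem{Creed} P.~Creed, Sampling Eulerian orientations of triangular lattice graphs, J. Discrete Algorithms 7 (2009); arXiv:cs/0703031.

\bibitem{DGPS} H.~Duminil-Copin, A.~Glazman, R.~Peled, Y.~Spinka, Macroscopic loops in the loop $O(n)$ model at Nienhuis' critical point, J. Eur. Math. Soc. 23 (2021); arXiv:1707.09335.

\bibitem{Felsner} S.~Felsner, Lattice structures from planar graphs, Electron. J. Combin. 11 (2004).

\bibitem{FH} S.~Felsner, D.~Heldt, Mixing times of Markov chains on degree constrained orientations of planar graphs, arXiv:1602.02941 (2016).

\bibitem{FK} J.~A.~Fill, J.~Kahn, Comparison inequalities and fastest-mixing Markov chains, Ann. Appl. Probab. 23 (2013).

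\bibitem{GL} A.~Glazman, P.~Lammers, Delocalisation and continuity in 2D: loop $O(2)$, six-vertex, and random-cluster models, arXiv:2306.01527 (2023).

\bibitem{GMP} L.~A.~Goldberg, R.~Martin, M.~Paterson, Random sampling of 3-colorings in $\mathbb Z^2$, Random Structures Algorithms 24 (2004).

\bibitem{LT} B.~Laslier, F.~L.~Toninelli, How quickly can we sample a uniform domino tiling of the $2L\times2L$ square via Glauber dynamics?, Probab. Theory Related Fields 161 (2015).

\bibitem{LT2} B.~Laslier, F.~Toninelli, The mixing time of the lozenge tiling Glauber dynamics, arXiv:2207.01444 (2022).

\bibitem{LP} D.~A.~Levin, Y.~Peres, Markov Chains and Mixing Times, 2nd ed., American Mathematical Society, 2017.

\bibitem{LRS} M.~Luby, D.~Randall, A.~Sinclair, Markov chain algorithms for planar lattice structures, SIAM J. Comput. 31 (2001).

\bibitem{MS} F.~Martinelli, A.~Sinclair, Mixing time for the solid-on-solid model, Ann. Appl. Probab. 22 (2012).

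\bibitem{MW} M.~Mihail, P.~Winkler, On the number of Eulerian orientations of a graph, Algorithmica 16 (1996).

\bibitem{MRST} S.~Miracle, D.~Randall, A.~P.~Streib, P.~Tetali, Algorithms for sampling 3-orientations of planar triangulations, arXiv:1202.4945 (2012).

\bibitem{PW} Y.~Peres, P.~Winkler, Can extra updates delay mixing?, Comm. Math. Phys. 323 (2013).

\bibitem{PrW} J.~G.~Propp, D.~B.~Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, Random Structures Algorithms 9 (1996).

\bibitem{Wilson} D.~B.~Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, Ann. Appl. Probab. 14 (2004).

\end{thebibliography}

\end{document}
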